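\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Bounces without symmetry in the theory of gravity with non-minimal derivative coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In gravity with the coupling $\eta G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi$, the closed Friedmann universe is known to bounce at the radius $\sqrt{3\eta}$. The metric is regular there, the scalar field has a simple pole, and the scalar Lagrangian has a positive double pole. We determine all analytic closed three-geometries on which such a singular bounce can occur. No symmetry or smallness is assumed, and dust, radiation and a cosmological constant are included. (i) The bounce occurs {\em if and only if} the three-metric satisfies $R=2/\eta$ and $R_{ij}R^{ij}<R^2/2$. For each such metric we construct solutions of the full nonlinear equations on both sides of the bounce. (ii) The bounce surface is totally geodesic, its possible topologies are exactly the spherical space forms, and its volume can be arbitrarily small. (iii) At the isotropic bounce, tensor and vector perturbations stay bounded, but every scalar harmonic $l\ge2$ has a mode whose Weyl curvature diverges as $|t|^{s_-}$, where $s_\pm=\frac12\big[1\pm\sqrt{1+8l(l+2)}\big]$. (iv) The modes $t^{s_+}$ extend to exact solutions, so the contracting Friedmann universe has infinitely many inhomogeneous continuations through the bounce.
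\end{abstract}

\maketitle

\section{Introduction}

One of the motives for modifying general relativity is to replace the initial cosmological singularity by a bounce. Bounces are usually found in homogeneous and isotropic models, where the field equations reduce to a single equation for the scale factor. A contracting universe has no reason to be so symmetric, and one needs to know which of these bounces exist in the full theory.

Among the scalar-tensor theories with second-order equations \cite{Horndeski}, a much studied example has the action
\beq\label{action}
I=\int d^4x\sqrt{-g}\,\Big[\tfrac12\,{}^4\!R-\Lambda+L_\phi\Big]+I^{(m)},\qquad
L_\phi=-\tfrac12\big(g^{\mu\nu}+\eta G^{\mu\nu}\big)\nabla_\mu\phi\nabla_\nu\phi .
\eeq
Here $8\pi G=1$, $\eta>0$, and $I^{(m)}$ describes minimally coupled matter. The derivative coupling produces an early quasi-de Sitter stage without a potential \cite{Sushkov2009}, during which matter and $\Lambda$ are screened \cite{SSV2016}.

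Sushkov and Galeev \cite{SG2023} studied the Friedmann models of this theory with arbitrary spatial curvature and found bouncing and cyclic scenarios. They later showed \cite{SG2025} that only the closed model bounces, and that its minimal radius is exactly $\sqrt{3\eta}$ for any matter content. They also found that $\dot\phi$ diverges there as $t^{-2}$ while the metric stays regular, and named this a {\em singular bounce}.

Less is known beyond isotropy. Starobinsky, Sushkov and Volkov \cite{SSV2020} found weakly anisotropic Bianchi IX bounces perturbatively and numerically. They argued from a gradient instability of the flat model that the early universe should be inhomogeneous, and left open the inhomogeneous solutions and the inhomogeneous perturbations of the closed models. Perturbation modes of the flat model were computed in Ref.~\cite{KS2026}. The quadratic action for curved Friedmann backgrounds in Horndeski theory is given in Ref.~\cite{AK}.

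Here we drop all symmetry assumptions and obtain a necessary and sufficient condition for a three-geometry to be the surface of a singular bounce (Theorems \ref{T1} and \ref{T3}). We also find the exact rates at which perturbations of the isotropic bounce diverge (Theorem \ref{T2}), and show that its continuation is not unique (Theorem \ref{T4}).

The strategy of prescribing data at the singularity and solving for a remainder is that of the Fuchsian method \cite{KR,AR}. The standard Fuchsian theorem does not apply here, because second spatial derivatives survive at leading order. We therefore combine its shrinking radius of analyticity with elliptic estimates of the kind used in Refs.~\cite{MN,Nelson}. A resonance is excluded by an eigenvalue bound, whose proof adapts the Bochner argument of Shenfeld and van Handel \cite{SvH}.

Section \ref{II} brings the field equations to a form that is regular at the pole. Section \ref{III} begins with the isotropic case, continues with the necessary conditions and the linear theory, and ends with the general nonlinear case. Section \ref{IV} collects the results.

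\section{Field equations}\label{II}

We choose the unit of length so that $3\eta=1$, and write $\phi_\mu=\nabla_\mu\phi$, $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. The field equations \cite{SG2023} are $E_{\mu\nu}=0$ and $E_\phi=0$, where
\begin{align}
E_{\mu\nu}&=2\Theta_{\mu\nu}+6\big[\phi_\mu\phi_\nu-\tfrac12g_{\mu\nu}\phi^\alpha\phi_\alpha+T_{\mu\nu}-G_{\mu\nu}-\Lambda g_{\mu\nu}\big],
\qquad E_\phi=(3g^{\mu\nu}+G^{\mu\nu})\phi_{\mu\nu},\label{E}\\
\Theta_{\mu\nu}&=-\tfrac12\phi_\mu\phi_\nu\,{}^4\!R+2\phi^\alpha\phi_{(\mu}{}^4\!R_{\nu)\alpha}
+\phi^\alpha\phi^\beta\,{}^4\!R_{\mu\alpha\nu\beta}+\phi_\mu{}^\alpha\phi_{\nu\alpha}-\phi_{\mu\nu}\Box\phi-\tfrac12\phi^\alpha\phi_\alpha G_{\mu\nu}\nonumber\\
&\quad+g_{\mu\nu}\big[\tfrac12(\Box\phi)^2-\tfrac12\phi^{\alpha\beta}\phi_{\alpha\beta}-\phi^\alpha\phi^\beta\,{}^4\!R_{\alpha\beta}\big].\nonumber
\end{align}
The tensor $T_{\mu\nu}$ describes dust and radiation as separately conserved perfect fluids. Each has positive density or is absent. Conservation of $T_{\mu\nu}$ and covariance of the action give the identity
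\beq\label{bianchi}
\nabla^\mu E_{\mu\nu}=2E_\phi\,\phi_\nu .
\eeq

Let $\Sigma$ be a closed (compact, without boundary) and connected spacelike hypersurface. In Gaussian coordinates based on it,
\beq
ds^2=-dt^2+\gamma_{ij}(t,x)\,dx^idx^j .
\eeq
The symbols $D_i$, $\Ric=(R_{ij})$, $R$ and $\cG=\Ric-\frac12R\gamma$ refer to $\gamma$. For symmetric spatial tensors we put
\beq
M\cdot N=M^{ij}N_{ij},\qquad \bar M=M-\gamma\tr M,\qquad \sigma(M)=-\tfrac12\bar M\cdot M=\tfrac12\big[(\tr M)^2-M\cdot M\big].
\eeq
The map $M\mapsto\bar M$ is invertible, and $\bar M\cdot N=M\cdot\bar N$. We shall use the implication
\beq\label{alg}
\sigma(M)>0\quad\Longrightarrow\quad \bar M\ \text{is definite, and}\quad(\bar M\cdot N)^2\ge4\sigma(M)\sigma(N)\ \text{for all }N.
\eeq
The first claim holds because $|\tr M|$ then exceeds the modulus of each eigenvalue of $M$. The second is the reverse Cauchy inequality for the quadratic form $\sigma$, which has signature $(1,5)$. Note also that
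\beq\label{sigmaG}
\bar\cG=\Ric,\qquad \sigma(\cG)=\tfrac14R^2-\tfrac12R_{ij}R^{ij}.
\eeq

Introduce
\beq
K=\tfrac12\dot\gamma,\quad B=\dot K-K^2,\quad \cR=\Ric+K\tr K-K^2,\quad A=\Ric-\tfrac14(R+6)\gamma ,
\eeq
so that $\bar A=\cG+3\gamma$, and $A=\cG$ when $R=6$. The Gauss--Codazzi relations read
\beq
G_{tt}=\tfrac12R+\sigma(K),\quad G_{ti}=D^j\bar K_{ij},\quad {}^4\!R_{itjt}=-B_{ij},\quad {}^4\!R_{ij}=\cR_{ij}+B_{ij}.
\eeq
With $Z=3-G_{tt}$ and $W=\dot\phi^2+|D\phi|^2+6$, substitution in \rf{E} gives
\begin{align}
E_{tt}&=WZ-2\sigma(\phi_{ij})+2\cR_{ij}\phi^i\phi^j+6(T_{tt}+\Lambda-3),\label{Ett}\\
E_{ti}&=-\dot\phi^2G_{ti}+2\bar\phi_{ij}\phi_t{}^j+2\dot\phi\,(\cR_{ij}+Z\gamma_{ij})\phi^j+6T_{ti}+\dots,\label{Eti}\\
E_{ij}&=\overline{\dot\phi^2(A-B)_{ij}+2\ddot\phi\,\phi_{ij}-2\phi_{ti}\phi_{tj}}+\dots,\label{Eij}\\
E_\phi&=-Z\ddot\phi-2G_{ti}\phi_t{}^i+(\bar A+\bar B)^{ij}\phi_{ij}+\dots.\label{Ephi}
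\end{align}
Only the form of the omitted terms matters. In \rf{Eti} they are of the types $DK$ and $D\phi\,D\phi\,DK$. In \rf{Eij} they are of the types $\dot\phi^2KK$, $\phi_{ij}\phi_{kl}$ and $\dot\phi\,D\phi\,DK$, together with $D\phi\,D\phi$ times curvature or a constant, and $6(T_{ij}-G_{ij}-\Lambda\gamma_{ij})$. In \rf{Ephi} they are of the type $KK\phi_{ij}$.

From now on a prime denotes $t\,\partial_t$. We set
\beq
\phi=\frac wt,\qquad K_{ij}=t\,k_{ij},\qquad p=w-w',\qquad S_{ij}=D_iD_jw+p\,k_{ij}.
\eeq
Then
\beq
\dot\phi=-\frac p{t^2},\quad \ddot\phi=\frac{2p-p'}{t^3},\quad \phi_{ti}=-\frac{D_ip}{t^2}-k_i{}^jD_jw,\quad \phi_{ij}=\frac{S_{ij}}t,\quad B=k+k'-t^2k^2 .
\eeq
Define $\cF_{ij}$ by $\bar\cF_{ij}=-t^4E_{ij}$, and put $\cF=t(E_\phi+\ddot\phi E_{tt}/W)$, a combination in which $Z$ cancels. Equations \rf{Ett}--\rf{Ephi} yield
\begin{align}
\cF_{ij}&=p^2(k+k'-A)_{ij}-2(2p-p')S_{ij}+2D_ipD_jp+\cO(t^2),\label{F1}\\
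\cF&=-\frac{2(2p-p')}{p^2}\big[\sigma(S)-\Ric(Dw,Dw)\big]+2D^j\bar k_{ij}D^ip+(A+k+k')\cdot\bar S+\cO(t^2),\label{F2}\\
t^3E_{ti}&=-p^2D^j\bar k_{ij}-2\bar S_{ij}D^jp-2p\bar A_{ij}D^jw+6t^3T_{ti}+\cO(t^2).\label{F3}
\end{align}
Each $\cO(t^2)$ is $t^2$ times a function of $t^2$, of the fluid variables $m$ (densities and velocities), and of
$$
\partial^{\le2}\gamma,\quad \partial^{\le1}k,\quad k',\quad \partial^{\le2}w,\quad \partial^{\le1}p,\quad p',
$$
where $\partial$ is a spatial derivative. These functions are analytic for $p\ne0$, affine in $\partial k$, and affine in the pair $(k',p')$. Matter enters \rf{F1} at order $t^4$, enters \rf{F2} through $6t^2(2p-p')T_{tt}/p^2$ and terms of order $t^4$, and enters \rf{F3} only as displayed.

We call
\beq\label{red}
\gamma'=2t^2k,\qquad \cF_{ij}=0,\qquad \cF=0,\qquad m'=t\,\mathcal M(\partial^{\le1}\gamma,\,tk,\,\partial^{\le1}m)
\eeq
the {\em reduced system}. Its last member stands for the Euler equations, with $\mathcal M$ analytic and affine in $\partial m$. The field equations are equivalent to \rf{red} together with the vanishing of the constraints $J=\sqrt\gamma\,E_{tt}$ and $J_i=\sqrt\gamma\,E_{ti}$. On a solution of \rf{red}, the identity \rf{bianchi} becomes
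\beq\label{prop}
\dot J=\frac{2\dot\phi\ddot\phi}W\,J+\partial_i(\gamma^{ij}J_j),\qquad \dot J_i=\frac{2\ddot\phi\,D_i\phi}W\,J .
\eeq

\section{Bounce scenarios}\label{III}

\subsection{The isotropic case}\label{iso}

For a closed Friedmann universe of radius $a$ with scalar charge $Q\ne0$, the equations for $y=(\dot a/a)^2$ are \cite{SG2023}
\beq
a^6\Big(y+\frac1{a^2}-\frac{\Lambda+\rho}3\Big)\Big(1-y-\frac1{a^2}\Big)^2=\frac{Q^2}6\Big(1-3y-\frac1{a^2}\Big),\qquad
\dot\phi=\frac Q{a^3(1-y-a^{-2})}.
\eeq
By the implicit function theorem there is an analytic root $y=\frac23(a-1)+O((a-1)^2)$. The equation $\ddot a=\frac12\,d(a^2y)/da$ then gives an even analytic function $a=1+t^2/6+\dots$, and $\dot\phi$ is $9Q/(2t^2)$ plus an even analytic function. This is the bounce of Ref.~\cite{SG2025}. We may take $w$ even. Then $\gamma$, $k$, $w$, $m$ are analytic at $t=0$, and $t^2L_\phi\to9Q^2/4>0$.

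We take these features as the definition in general. We say that $\Sigma=\{t=0\}$ is a {\em singular bounce} if the field equations hold for small $t\ne0$ and
\begin{itemize}
\item[(a)] $\gamma$ is $C^4$ and $T_{\mu\nu}$ is bounded near $\Sigma$;
\item[(b)] $\phi=w/t$, where $w$ is $C^2$ and has no zeros on $\Sigma$;
\item[(c)] $\lim_{t\to0}t^2L_\phi>0$ at each point of $\Sigma$.
\end{itemize}
Condition (c) says that the scalar Lagrangian has the sign of an ordinary kinetic energy. The definition does not assume that contraction turns into expansion. This will follow.

\subsection{The case without symmetry: necessary conditions}

Let $\Sigma$ be a singular bounce. In \rf{Eij} the term $2\ddot\phi\,\bar\phi_{ij}$ equals $4w^2\bar K_{ij}t^{-5}+O(t^{-4})$, and all the others are $O(t^{-4})$. Hence $K=0$ on $\Sigma$, and $k$ is $C^2$. Next, $t^4E_{tt}\to w^2(3-R/2)$, so $R=6$ on $\Sigma$. Equation \rf{Ett} then gives
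\beq\label{Zlim}
w^2\lim_{t\to0}Z/t^2=2\sigma(S)-2\Ric(Dw,Dw).
\eeq

At $t=0$ we have $p=w$, $p'=0$, $k'=0$ and $\bar A=\Ric$. Equation \rf{F1} becomes $w^2(k-A)=4wS-2Dw\otimes Dw$. Since $wk=S-D^2w$, there are two expressions for $A+k$:
\beq\label{Ak}
A+k=2A+\frac4wS-\frac2{w^2}Dw\otimes Dw=-\frac2w(S+D^2w)+\frac2{w^2}Dw\otimes Dw .
\eeq
Contracting \rf{F3} with $D^iw$ gives
\beq\label{mom0}
D^j\bar k_{ij}D^iw=-\frac2{w^2}\bar S(Dw,Dw)-\frac2w\Ric(Dw,Dw).
\eeq
Insert \rf{mom0} and the second form of \rf{Ak} into \rf{F2}. The terms with $\sigma(S)$ and $\Ric$ cancel, leaving
\beq\label{MA}
\bar S^{ij}D_iD_j(w^2)=0\qquad\text{on }\Sigma .
\eeq

The scalar Lagrangian is given by $6L_\phi=Z\dot\phi^2+2G_{ti}\dot\phi\,\phi^i-(3\gamma_{ij}+G_{ij})\phi^i\phi^j$. Using \rf{Zlim}, \rf{mom0} and the first form of \rf{Ak}, we find
\beq\label{Llim}
6\lim_{t\to0}t^2L_\phi=2\sigma(S)-2\Ric(Dw,Dw)-2wD^j\bar k_{ij}D^iw-(\bar A+\bar k)(Dw,Dw)=2\sigma(S).
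\eeq
By (c) and \rf{alg}, the tensor $\bar S$ is definite. Thus \rf{MA} is elliptic, and the strong maximum principle shows that $w$ equals a constant $c$ on $\Sigma$. Now $S=ck$, and \rf{Ak} gives $k=-\cG/3$. In view of \rf{sigmaG} we have proved the following, with $\eta$ restored.

\begin{theorem}\label{T1}
A singular bounce is totally geodesic, and the residue of $\phi$ is constant on it. Its metric $\gamma_0$ satisfies
\beq\label{main}
R=\frac2\eta,\qquad R_{ij}R^{ij}<\frac12R^2 .
\eeq
Near the bounce,
\beq\label{exp}
\gamma=\gamma_0-\frac{t^2}3\,\cG[\gamma_0]+O(t^3),\qquad \sqrt\gamma=\sqrt{\gamma_0}\,\Big(1+\frac{t^2}{6\eta}+O(t^3)\Big).
\eeq
\end{theorem}

So every volume element has a strict minimum on $\Sigma$. By \rf{alg} and \rf{sigmaG}, condition \rf{main} implies $\Ric>0$. A closed three-manifold with $\Ric>0$ is diffeomorphic to a spherical space form $S^3/\Gamma$ \cite{Hamilton}, so no other topology is possible.

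\subsection{Characteristic exponents}\label{expo}

Fix an analytic metric $\gamma_0$ obeying \rf{main} and a constant $c\ne0$. Put
\beq
k_0=-\tfrac13\cG[\gamma_0],\qquad \bar k_0=-\tfrac13\Ric,\qquad \sigma_0=\sigma(k_0)>0 .
\eeq
Since $R$ is constant, $D^j\bar k_{0ij}=0$. The displayed terms of \rf{F1} and \rf{F2} vanish on $(\gamma_0,k_0,c)$. Set $k=k_0+\kappa$ and $w=c(1+v)$, keeping $\gamma=\gamma_0$. The linearizations of these terms, divided by $c^2$ and $c$ respectively, are
\begin{align}
f_1&=\kappa'-3\kappa-2(v''-v')k_0-4D^2v,\label{L1}\\
f_2&=z'+3z-2\sigma_0Pv,\label{L2}
\end{align}
where
\beq
z=\bar k_0\cdot\kappa,\qquad Pv=v''-v'-\cD v,\qquad \cD=\sigma_0^{-1}\bar k_0^{ij}D_iD_j .
\eeq
Contracting \rf{L1} with $\bar k_0$ gives $\bar k_0\cdot f_1=z'-3z+4\sigma_0Pv$. The system therefore takes the triangular form
\beq\label{tri}
3(z'+z)=\bar k_0\cdot f_1+2f_2,\qquad 2\sigma_0Pv=z'+3z-f_2,\qquad \kappa'-3\kappa=f_1+2(v''-v')k_0+4D^2v .
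\eeq
Conversely, suppose \rf{tri} is solved successively for $z$, $v$ and $\kappa$. Then $\bar k_0\cdot\kappa-z$ is annihilated by $t\partial_t-3$. Hence \rf{L1} and \rf{L2} hold in any class of functions on which that operator is injective.

The operator $\cD$ is elliptic, nonnegative and self-adjoint in $L^2(\sigma_0\,dV)$. Suppose $\cD Y=\lambda Y$ with $\lambda>0$. Integration by parts, Bochner's identity $\int\Ric(DY,DY)=2\int\sigma(D^2Y)$, and \rf{alg} give
\beq
\lambda\int\sigma_0Y^2=\frac13\int\Ric(DY,DY)=\frac23\int\sigma(D^2Y)\le\frac16\int\frac{(\bar k_0\cdot D^2Y)^2}{\sigma_0}=\frac{\lambda^2}6\int\sigma_0Y^2 .
\eeq
Therefore, for every metric obeying \rf{main},
\beq\label{gap}
\operatorname{spec}\cD\subset\{0\}\cup[6,\infty).
\eeq

On the unit sphere $k_0=\gamma_0/3$, $\sigma_0=1/3$ and $\cD=-2\Delta$, so the bound is attained. Let $Y$ be a spherical harmonic with $\Delta Y=-l(l+2)Y$, $l\ge2$, and put $Y_{ij}=D_iD_jY-\frac13\gamma_{0ij}\Delta Y$. This tensor does not vanish identically, since $D^jY_{ij}=\frac23D_i(\Delta+3)Y$. The equations $f_1=f_2=0$ have the solutions
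\beq\label{mode}
v=|t|^sY,\qquad \kappa_{ij}=\frac4{s-3}|t|^sY_{ij},\qquad s=s_\pm(l)=\frac{1\pm\sqrt{1+8l(l+2)}}2 ,
\eeq
with $s_+>4$ and $s_-<-3$. By \rf{tri}, this harmonic has two more solutions. One has $s=3$, $v=0$ and $\kappa_{ij}=t^3Y_{ij}$. The other has $s=-1$ and $z\ne0$.

The electric part of the Weyl tensor, $C_{itjt}$, is the trace-free part of $\frac12(\cR-B)$. On the modes \rf{mode} its leading term is
\beq\label{weyl}
C_{itjt}\simeq-\tfrac12(\kappa+\kappa')_{ij}=\frac{2(1+s)}{3-s}\,|t|^s\,Y_{ij}.
\eeq

\subsection{Perturbations of the isotropic bounce}

Linearize the complete system \rf{red} about the solution of Sec.~\ref{iso}. In a scalar harmonic with $l\ge2$, the perturbations $\delta\gamma$ and $\kappa$ are combinations of $Y\gamma_0$ and $Y_{ij}$. The scalars are proportional to $Y$, and the fluid velocities to $DY$.

Equations \rf{L1} and \rf{L2} can be solved for $\kappa'$ and $v''$, because $\sigma_0\ne0$. The amplitudes of $(\delta\gamma,\delta m,\kappa,v,v')$ therefore obey a finite system $u'=M(t)u$, with $M$ analytic at $t=0$. The rows of $M(0)$ for $\delta\gamma$ and $\delta m$ vanish. The remaining diagonal $4\times4$ block has the distinct nonzero eigenvalues $s_-,-1,3,s_+$ found above. Thus $M(0)$ is diagonalizable.

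The difference $M(t)-M(0)$ is integrable in $\ln|t|$ near $t=0$. Levinson's theorem \cite{CL} then gives a basis of solutions $|t|^s(u_s+o(1))$, where $u_s$ runs through an eigenbasis of $M(0)$ and $s$ is its eigenvalue.

It remains to impose the constraints. On this background \rf{prop} shows that $\delta J_i$ is constant and that $t^4\delta J$ has a limit at $t=0$. The linearized constraints hold exactly when these two amplitudes vanish. Both can be adjusted by adding bounded solutions:
\begin{itemize}
\item A solution with $s=0$ and $\delta\gamma\to Y\gamma_0$ has $t^4\delta E_{tt}\to-\frac12c^2\delta R=c^2(\Delta+3)Y\not\equiv0$.
\item The solution with $s=3$ has $t^4\delta E_{tt}\to0$ and $\delta E_{ti}\to-c^2D^jY_{ij}\not\equiv0$.
\end{itemize}
Adding multiples of them to the solution with exponent $s_-$ enforces the constraints without changing its leading term.

In vector and tensor harmonics $v=0$, and the same argument gives a diagonalizable $M(0)$ with eigenvalues $0$ and $3$ only. We arrive at the following result.

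\begin{theorem}\label{T2}
Consider the isotropic singular bounce with any $\Lambda$, dust and radiation. In each vector or tensor harmonic, all linear perturbations of $\gamma$, $k$, $k'$ and $m$ are bounded as $t\to0$. In each scalar harmonic $l\ge2$, every solution of the linearized field equations outside a subspace of codimension one has
$$
\delta C_{itjt}=\mathrm{const}\cdot|t|^{s_-(l)}\big(Y_{ij}+o(1)\big),\qquad \mathrm{const}\ne0 .
$$
\end{theorem}

The background Weyl tensor vanishes, so the divergence is gauge invariant. It is already present in the quadrupole, where $s_-=(1-\sqrt{65})/2\approx-3.53$. A short-wavelength cutoff therefore does not remove it.

The exponents can be checked in another gauge. Without fluids, the coefficients of the unitary-gauge action, Eqs.~(46)--(48) of Ref.~\cite{AK}, behave near the bounce as $\cG_S\propto t^{-4}$ and $\cF_S/\cG_S\simeq-2/t^2$. The curvature perturbation then scales as $|t|^j$ with $j(j-5)=2l(l+2)-6$. This gives $j=s_\pm+2$, in agreement with $\delta\gamma'=2t^2\kappa$.

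\subsection{The general case: existence}

\subsubsection{Data and approximate solution}

Let $\gamma_0$ and $c$ be as in Sec.~\ref{expo}. Choose analytic fluid data $m_0$ and an analytic symmetric tensor $q$ on $\Sigma$ such that
\beq\label{data}
c^2D^j\bar q_{ij}=6T_{ti},\qquad D^iD^j\bar q_{ij}=R^{ij}q_{ij}.
\eeq
Such data always exist: take $q=0$ and fluids at rest with arbitrary analytic densities. Put
\beq\label{approx}
w_a=c(1+t^2v_2),\qquad k_a=k_0+t^2k_2+t^3q,\qquad \gamma_a=\gamma_0+2\int_0^t\tilde t\,k_a\,d\tilde t .
\eeq
Let $m_a$ be the cubic Taylor polynomial that the Euler equations determine from $m_0$. We expand $\cF_{ij}$ and $\cF$ in $t$.

The terms of order $t^0$ and $t^1$ vanish. At order $t^2$ we obtain \rf{L1}, \rf{L2} for $(\kappa,v)=t^2(k_2,v_2)$, with analytic sources that depend only on $\gamma_0$, $c$ and $m_0$. By \rf{tri} it suffices to invert $2-\cD$, which is possible by \rf{gap}. The solution is analytic by elliptic regularity.

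At order $t^3$ the tensor $q$ drops out of $\cF_{ij}$. Energy conservation gives $\dot T_{tt}=D^iT_{ti}$ on $\Sigma$, so by \rf{data} the coefficient of $t^3$ in $\cF/c$ is
\beq
6\bar k_0\cdot q+12c^{-2}\dot T_{tt}=-2R^{ij}q_{ij}+2D^iD^j\bar q_{ij}=0 .
\eeq
The coefficient of $t^3$ in \rf{F3} is $-c^2D^j\bar q_{ij}+6T_{ti}=0$. Thus, with $\nu=4$:
\begin{itemize}
\item[(A1)] $\gamma_a'=2t^2k_a$, $\ (\gamma_a,k_a,w_a)=(\gamma_0,k_0,c)+O(t^2)$, and $m_a=m_0+O(t)$;
\item[(A2)] the other equations of \rf{red} hold up to $O(t^\nu)$, where $\nu>3$;
\item[(A3)] $t^3E_{ti}$ is a polynomial in $t$ of degree at most two, plus $o(t^3)$.
\end{itemize}
These bounds are uniform in a complex neighborhood of $\Sigma$ and persist under $t\partial_t$. The rest of the construction uses only (A1)--(A3). We take $t>0$; for $t<0$ the weights below are defined with $|t|$.

\subsubsection{Linear estimates}

Fix $\mu\in(3,\nu)$ with $\mu^2-\mu\notin\operatorname{spec}\cD$. A spherical space form is orientable and hence parallelizable. By analytic approximation \cite{Grauert} it has an analytic frame $X_1,X_2,X_3$. We identify tensors with their frame components and write $X^\alpha$ for a product of $|\alpha|$ frame fields. For a small time scale $\varepsilon$ put
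\beq
\theta=\ln(t/\varepsilon),\qquad \beta=\frac t{t+\varepsilon}.
\eeq
The prime is now $\partial_\theta$, and $|\beta''|\le\beta'=\beta(1-\beta)$. The space $\cH=H^1(\mathbb R_\theta;H^2(\Sigma))$ is an algebra of bounded continuous functions. Let $\cB_\mu$ be the Banach space with the norm
\beq\label{norm}
\|u\|=\sum_{n\ge0}\frac{r^n}{n!}\max_{|\alpha|=n}\big\|e^{-\mu\theta-n\beta}X^\alpha u\big\|_\cH .
\eeq
Its elements extend holomorphically to a fixed complex neighborhood of $\Sigma$ and are $O(t^\mu)$ there.

By the Leibniz rule, $\cB_0$ is an algebra and acts boundedly on $\cB_\mu$ by multiplication. By Cauchy's estimates, for small $r$ so does any function that is holomorphic in a given complex neighborhood of $\Sigma$ and bounded there together with its $\theta$-derivative. Below, constants $C$ do not depend on $\varepsilon$ or $n$.

\begin{lemma}\label{lem}
Let $r$ be small enough.

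{\rm(i)} For $a<\mu$, the operator $\partial_\theta-a$ has a bounded inverse on $\cB_\mu$, and $\|\beta'X_iu\|\le C\|u'-au\|$.

{\rm(ii)} The operator $P$ has a bounded inverse on $\cB_\mu$. All derivatives of $v$ of order at most two, in $\theta$ and $X$, have norm at most $C\|Pv\|$.
\end{lemma}

{\em Proof.} (i) Solve $u'-au=f$ by integrating from $\theta=-\infty$. Let $U=e^{-\mu\theta-n\beta}X^\alpha u$ with $n=|\alpha|$, and define $F$ from $f$ in the same way. Then
$$
U'+bU=F,\qquad b=\mu-a+n\beta'\ge\mu-a,\qquad |b'|\le b .
$$
Take norms in $L^2(\mathbb R;H^2)$. Pairing with $U$ gives $\int b|U|^2\le\|F\|^2/(\mu-a)$. Squaring the equation gives
$$
\|U'\|^2+\|bU\|^2=\|F\|^2+\int b'|U|^2\le C\|F\|^2 .
$$
The same estimate applies to $U''+bU'=F'-b'U$. Hence $\|U\|_\cH+n\|\beta'U\|_\cH\le C\|F\|_\cH$. Summing in \rf{norm} proves (i), since the factor $n$ compensates one extra derivative.

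(ii) Let $\hat P=e^{-\mu\theta}Pe^{\mu\theta}$. After a Fourier transform in $\theta$ and an expansion in eigenfunctions of $\cD$, it multiplies by
$$
\mu^2-\mu-\lambda-\omega^2+i(2\mu-1)\omega .
$$
By the choice of $\mu$, the modulus of this factor is at least $(1+\omega^2+\lambda)/C$. With the elliptic estimate for $\cD$, this shows that $\hat P:\cH^2\to\cH$ is an isomorphism, where $\cH^j$ is the space of functions with $j$ derivatives in $\cH$. The same holds with any higher Sobolev index on $\Sigma$.

For $Pv=f$ put $U_\alpha=e^{-\mu\theta-n\beta}X^\alpha v$ and
$$
N_n=\max_{|\alpha|=n}\|U_\alpha\|_{\cH^2}<\infty,\qquad F_n=\max_{|\alpha|=n}\|e^{-\mu\theta-n\beta}X^\alpha f\|_\cH .
$$
Splitting off the first one or two factors of $X^\alpha$ gives
\beq\label{lower}
\|U_\alpha\|_{\cH^1}\le CN_{n-1}\quad(n\ge1),\qquad \|U_\alpha\|_\cH\le CN_{n-2}\quad(n\ge2).
\eeq
Two kinds of commutators appear in $\hat PU_\alpha$. The commutator with $e^{-n\beta}$ is bounded by $C(n\|U_\alpha\|_{\cH^1}+n^2\|U_\alpha\|_\cH)$, and hence by $C[nN_{n-1}+n(n-1)N_{n-2}]$. The commutator with $X^\alpha$ contains, for each $j\ge1$, $\binom nj$ terms. Each is a $j$-fold commutator of $\cD$ with frame fields, acting on a derivative of order $n-j$. By Cauchy's estimates such a commutator is a second-order operator of norm at most $C^{j+1}j!$ from $\cH^2$ to $\cH$. Altogether,
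$$
\frac{N_n}{n!}\le C\frac{F_n}{n!}+\sum_{j=1}^nC^{j+1}\frac{N_{n-j}}{(n-j)!}.
$$
Choose $r$ so that $\sum_{j\ge1}C^{j+1}r^j\le\frac12$. Multiply by $r^n$ and take partial sums to obtain $\sum r^nN_n/n!\le2C\|f\|$. Together with \rf{lower}, this proves (ii). \hfill$\square$

\subsubsection{Solution of the reduced system}

We look for a solution in the form
\beq
\gamma=\gamma_a+t^2h,\qquad k=k_a+\kappa,\qquad w=w_a+cv,\qquad m=m_a+\tilde m .
\eeq
The unknown will be $f=(f_1,f_2,f_3)\in\cB_\mu$. Given $f$, define $\kappa$ and $v$ by \rf{tri}, and $h$ and $\tilde m$ by
$$
h'+2h=2\kappa,\qquad \tilde m'=f_3 .
$$
Then $\gamma'=2t^2k$ holds exactly, and so do \rf{L1} and \rf{L2}, because $\mu>3$. By Lemma \ref{lem}, the list
\beq
\xi=\big((\partial_\theta,X)^{\le2}v;\ \ \kappa,\ \kappa',\ \beta'X\kappa;\ \ h,\ \beta'Xh,\ \beta'^2XXh;\ \ \tilde m,\ \beta'X\tilde m\big)
\eeq
depends linearly on $f$ and satisfies $\|\xi\|\le C\|f\|$. For the entry $\beta'^2XXh$, apply part (i) with $a=0$ to $\beta'Xh$, whose $\theta$-derivative is $2\beta'X\kappa-(1+2\beta)\beta'Xh$.

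The remaining equations of \rf{red} read
\beq
\big(c^{-2}\cF_{ij},\ c^{-1}\cF,\ m'-t\mathcal M\big)=f+\cN(\xi)=0,
\eeq
which defines $\cN$. Let $\chi(\theta)$ be a smooth cutoff equal to $1$ for $t\le\varepsilon$ and to $0$ for $t\ge2\varepsilon$. On its support $t/\beta'\le9\varepsilon$. Expand $\chi\cN$ in powers of $\xi$.

The constant term has norm at most $C\varepsilon^\nu$, by (A2) and $\nu>\mu$.

The linear terms have coefficients $O(\varepsilon)$. Indeed, the linearization at $t=0$ is exactly $f$, and by (A1) the corrections to it are $O(t)$. The factors $1/\beta'$ needed to form the entries of $\xi$ are compensated as follows:
\begin{itemize}
\item $h$ and its derivatives always carry the factor $t^2$;
\item $X\tilde m$ carries the factor $t$;
\item $X\kappa$ carries either $t^2$ or $Xp$, where $Xp=O(t^2)+cX(v-v')$.
\end{itemize}

In the nonlinear terms, an uncompensated $1/\beta'$ can occur only in a product containing $X\kappa\,X(v-v')$, and only once, because the equations are affine in $X\kappa$. It is harmless, since multiplication by $\chi/\beta'$ maps $\cB_\mu$ boundedly into $\cB_0$. By analyticity the coefficients of the expansion grow at most geometrically with the degree, uniformly in $\varepsilon$. The algebra property then gives, for small $f$ and $\tilde f$,
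\beq
\|\chi\cN(\xi)-\chi\cN(\tilde\xi)\|\le C\big(\varepsilon+\|f\|+\|\tilde f\|\big)\|f-\tilde f\| .
\eeq
For small $\varepsilon$, the map $f\mapsto-\chi\cN$ is therefore a contraction of the ball $\|f\|\le2C\varepsilon^\nu$. Its fixed point solves \rf{red} for $0<t\le\varepsilon$.

The remainders are $O(t^\mu)$ together with all their spatial derivatives. For small $t$ the system can be solved for $(\gamma',k',w',p',m')$, since it is affine in $(k',p')$ and $\sigma_0\ne0$. Subtract the same equations for the approximate solution and differentiate repeatedly. By induction the solution is smooth for $t>0$, and all $t\partial_t$-derivatives of the remainders are $O(t^\mu)$. Thus, for all $j$ and $\alpha$,
\beq\label{rem}
\partial_t^jX^\alpha(\kappa,v,\tilde m)=O(t^{\mu-j}),\qquad \partial_t^jX^\alpha(\gamma-\gamma_a)=O(t^{\mu+2-j}).
\eeq

\subsubsection{The constraints}

The following bounds are uniform in a smaller complex neighborhood of $\Sigma$. Since $w=c+O(t^2)$, Eq.~\rf{prop} takes the form
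\beq\label{prop2}
\dot J+\frac4tJ=O(t)\,J+\partial_i(\gamma^{ij}J_j),\qquad \dot J_i=O(t^2)\,J .
\eeq
The condition $R[\gamma_0]=6$ gives $Z=O(t^2)$, so $J=O(t^{-2})$ by \rf{Ett}. Hence $\dot J_i$ is bounded, and $J_i$ has a limit at $t=0$.

Because $\mu>3$, the exact solution also has property (A3). The boundedness of $J_i$ forces the polynomial in (A3) to vanish, so the limit of $J_i$ is zero and $J_i=O(t)$. Integrating the first equation of \rf{prop2}, with $t^4J\to0$, now gives $J=O(t^2)$.

Let $\Phi_d(t)$ be the supremum of $|J|+\sum_i|J_i|$ over the complex neighborhood of width $d\le d_0$. Integration of \rf{prop2} and Cauchy's estimate give
$$
\Phi_{d_1}(t)\le\frac C{d_2-d_1}\int_0^t\Phi_{d_2}(\tilde t)\,d\tilde t,\qquad d_0/2\le d_1<d_2\le d_0 .
$$
Iterating with $n$ equal steps yields $\Phi_{d_0/2}(t)\le(2Cnt/d_0)^n\sup\Phi_{d_0}/n!$. This tends to zero as $n\to\infty$ if $t<d_0/(2eC)$. So the constraints vanish near $\Sigma$, and all the field equations hold.

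By \rf{rem}, the solutions for $t>0$ and $t<0$ built on \rf{approx} join with $\gamma\in C^5$ and $w,m\in C^3$. Condition (c) follows from \rf{Llim}. This proves the converse of Theorem \ref{T1}.

\begin{theorem}\label{T3}
Every analytic metric $\gamma_0$ on a closed connected three-manifold that satisfies \rf{main} is the metric of a singular bounce. This holds for every $\Lambda$, every residue $c\ne0$, and all analytic data $(q,m_0)$ obeying \rf{data}. The solution is smooth for small $t\ne0$. Across the bounce the metric is $C^5$, while $t\phi$ and the fluid variables are $C^3$. On $\Sigma$ one has $m=m_0$ and $\partial_t^5\gamma=48q$.
\end{theorem}

The class \rf{main} is large. In terms of the principal sectional curvatures $\varkappa_i$,
$$
\sigma(\cG)=\varkappa_1\varkappa_2+\varkappa_2\varkappa_3+\varkappa_3\varkappa_1 .
$$
So every analytic metric with positive sectional curvature and $R=2/\eta$ is admissible. For instance, take any analytic, antipodally symmetric metric on $S^3$ close to the round one. Since $\Delta+3$ is invertible on even functions, the implicit function theorem gives a nearby conformal metric with $R=6$. It is analytic by elliptic regularity, and it is admissible. The fluid densities can be chosen with no symmetry at all.

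Admissible metrics can also be far from round. A Berger sphere whose fibers are scaled by $\delta$ has $\varkappa_i=(\delta^2,\delta^2,4-3\delta^2)$, so $\sigma(\cG)=\delta^2(8-5\delta^2)$. After rescaling to $R=6$ it is admissible exactly when $\delta^2<8/5$. Its volume tends to zero as $\delta\to0$.

\subsubsection{Continuation through the bounce}

Finally, start from the exact solution of Sec.~\ref{iso} and fix a harmonic $Y$ with $l\ge2$. For $t>0$, add to $k$ and $w/c$ the mode \rf{mode} with $s=s_+(l)$, and add $2t^2\kappa/(s+2)$ to $\gamma$. Leave $m$ unchanged.

The mode solves \rf{L1} and \rf{L2} with zero sources, and $s_+>4$. Hence (A1)--(A3) hold with $\nu=s_++1$. We apply the construction with $\mu\in(s_+,s_++1)$. By \rf{rem} the remainder is of higher order than the mode, so \rf{weyl} remains the leading term of the Weyl tensor. For $t<0$ we keep the Friedmann solution.

\begin{theorem}\label{T4}
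For every spherical harmonic $Y$ with $l\ge2$, of any amplitude, there is a singular bounce that coincides with the given closed Friedmann solution for $t<0$ and has the nonzero Weyl curvature \rf{weyl}, with $s=s_+(l)$, as $t\to+0$. Its metric is $C^N$ for every integer $N<s_+(l)+2$.
\end{theorem}

Since $s_+(l)\to\infty$, no finite order of differentiability of the metric singles out the isotropic continuation.

\section{Summary and conclusions}\label{IV}

We have extended the bounce of Refs.~\cite{SG2023,SG2025} from the closed Friedmann model to spacetimes without symmetry, with dust, radiation and a cosmological constant. The results are as follows.
\begin{itemize}
\item An analytic closed three-geometry is the surface of a singular bounce {\em if and only if} $R=2/\eta$ and $R_{ij}R^{ij}<R^2/2$. The radius $\sqrt{3\eta}$ is the special case of the round sphere.

\item The coupling fixes the scalar curvature of the bounce but gives no lower bound on its volume. The possible topologies are exactly the spherical space forms.

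\item Screening persists without symmetry. Neither the criterion nor the leading evolution \rf{exp} depends on $\Lambda$, on the matter distribution, or on the residue of $\phi$.

\item The isotropic bounce is linearly unstable in every scalar harmonic $l\ge2$, with exponents $s_-(l)$ that are independent of all parameters. This applies in particular to each such bounce of the cyclic models of Ref.~\cite{SG2023}.

\item The contracting phase does not determine the expanding one. The closed Friedmann universe has infinitely many inhomogeneous continuations, with any prescribed finite differentiability of the metric.
\end{itemize}

The existence theorems are local in time and require analytic data, and we do not claim that the solutions are stable or generic. Bounces at which $\phi$ stays finite, and poles that violate condition (c), lie outside the classification. In view of the last two results, a cosmological use of the singular bounce needs an additional principle that selects the scalar modes on both sides of it.

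\end{document}
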